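\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Saturation of Bragg diffraction from a stored light grating in an optically thick atomic sample}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study theoretically the readout of a ground-state coherence grating of arbitrary contrast from a sample of $\Lambda$ atoms of arbitrary optical depth. Depletion of the reading beam and optical pumping are kept to all orders. For weak gratings the retrieval efficiency is known to approach unity at large optical depth. We show that this fails at every nonzero contrast when the diffracted field couples to the weaker transition. For resonant reading pulses of any shape, in the regime where the excited state can be adiabatically eliminated, we derive a bound on the efficiency that is below unity and independent of the optical depth. If spontaneous decay removes the atoms from the $\Lambda$ system, we obtain the sharp bound in closed form, together with a lower bound that converges to it. The retrieved pulse then becomes rectangular. Its height and duration are set by an exact shock-front solution of the Maxwell-Bloch equations.
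\end{abstract}

\maketitle

\section{Introduction}

An atomic ensemble can hold an optical field as a ground-state coherence and release it on demand, and this is the basis of many classical and quantum memories \cite{Lukin03,Fleischhauer00}. The usual way to make the release efficient is to increase the optical depth. In cold atoms, efficiencies near 90\% have been reached at optical depths of about 500 \cite{Cao20}.

Moretti, Gonzalez, Felinto, and Tabosa \cite{Moretti08} wrote a coherence grating in cold cesium with two beams of comparable intensities and read it by Bragg diffraction. Their model gives the shape of the retrieved pulse and the saturation of its energy with the writing and reading intensities. It allows any grating contrast but neglects propagation, as does its later extension to a magnetic field \cite{Moretti10}. The predicted energy therefore grows as the square of the number of atoms, which can hold only for a thin sample.

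Thick samples are well understood for weak gratings. Gorshkov \textit{et al.} \cite{Gorshkov07} solved the readout to first order in the signal, with an undepleted reading beam. For a uniform spin wave they found a loss that vanishes as the inverse square root of the optical depth. The readout of a single excitation was also studied by Mendes \textit{et al.} \cite{Mendes13}. Strong signals have been treated numerically \cite{Dey03} and by the lossless theory of dark-state following \cite{Grobe94,Grigoryan01,Grigoryan08}. That theory predicts shock fronts when the two transitions have different strengths \cite{Grigoryan01,Grigoryan08}, but it ceases to apply once a front has formed. Peng, Johnsson, and Hope \cite{Peng05} simulated a related readout in which an optical pumping front crosses the sample, and derived travelling-wave relations for equal strengths. To our knowledge, the energy that can be retrieved from a saturated grating in a thick sample has not been determined.

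In this work we address that question when the diffracted field couples to the weaker transition, as in Ref.~\cite{Moretti08}. We find that no optical depth allows complete retrieval. Equation~\eqref{ceiling} bounds the efficiency for open and closed $\Lambda$ systems alike. For an open system, Eqs.~\eqref{etainf} and \eqref{main} give its exact limiting value and enclose it at every finite depth. None of these bounds involves an expansion in the contrast, the optical depth, or the ratio of transition strengths.

\section{Theoretical model}

We use the level scheme and geometry of Ref.~\cite{Moretti08}. Two degenerate ground states $|a\rangle$ and $|b\rangle$ are coupled to an excited state $|2\rangle$. The writing beam $W$ and the diffracted beam $D$ drive $a\rightarrow2$. The writing beam $W'$ and the reading beam $R$ drive $b\rightarrow2$. All four are resonant plane waves, with $\vec k_R=-\vec k_W$ and $\vec k_D=-\vec k_{W'}$. The angle between $W$ and $W'$ is small, so $R$ and $D$ cross the sample together.

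The ratio of the dipole moments is
\begin{equation}
r=|d_{2a}/d_{2b}|,\qquad 0<r<1,
\end{equation}
and $r^2=1/15$ in Ref.~\cite{Moretti08}. The excited population, the optical coherences, and the ground-state coherence decay at rates $\Gamma_{22}$, $\Gamma_{12}=\Gamma_{22}/2$, and $\gamma$. A spontaneous decay returns the atom to the $\Lambda$ system with probability $\beta$, divided according to the transition strengths:
\begin{equation}
\beta_a=\frac{r^2\beta}{1+r^2},\qquad \beta_b=\frac{\beta}{1+r^2}.
\end{equation}
The system is closed for $\beta=1$, and we call it open for $\beta=0$.

\subsection{Grating formation and storage}

When $\gamma$ is negligible, the writing beams pump the atoms into their dark state \cite{Moretti08}. The sample is then transparent, so this state is the same at every depth. Since $\vec k_D-\vec k_R=\vec k_W-\vec k_{W'}$, the spatial phase of the grating and the phases of $R$ and $D$ can all be absorbed into the atomic basis. The stored state becomes $a_0|a\rangle+b_0|b\rangle$, with $a_0,b_0>0$, $a_0^2+b_0^2=1$, and
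\begin{equation}
y_0\equiv\frac{b_0}{a_0}=r\tan\chi_0,\qquad \tan^2\chi_0=\frac{I_W}{I_{W'}}.
\label{stored}
\end{equation}
Here $I_W$ and $I_{W'}$ are the writing intensities. After a storage time $t_s$ the coherence is $c_0=a_0b_0e^{-\gamma t_s}$.

\subsection{Reading}
\label{read}

Let $\rho_a$, $\rho_b$, $\rho_2$ be the populations, $c$ the ground-state coherence, and $\sigma_a$, $\sigma_b$ the optical coherences. All of them can be taken real. We measure position by $z=\Sigma\, n_c/2$, where $n_c$ is the column density crossed by $R$ and $\Sigma$ is the resonant cross section of $b\rightarrow2$. The sample occupies $0\le z\le L$. With a dot for the derivative in the retarded time $t'$, the Maxwell-Bloch equations are
\begin{subequations}
\label{MB}
\begin{align}
\dot\sigma_a&=\Omega_Rc-\Omega_D(\rho_a-\rho_2)-\Gamma_{12}\sigma_a,\\
\dot\sigma_b&=\Omega_R(\rho_b-\rho_2)-\Omega_Dc-\Gamma_{12}\sigma_b,\\
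\dot c&=\Omega_D\sigma_b-\Omega_R\sigma_a-\gamma c,\\
\dot\rho_a&=2\Omega_D\sigma_a+\beta_a\Gamma_{22}\rho_2,\\
\dot\rho_b&=-2\Omega_R\sigma_b+\beta_b\Gamma_{22}\rho_2,\\
\dot\rho_2&=2(\Omega_R\sigma_b-\Omega_D\sigma_a)-\Gamma_{22}\rho_2,\\
\partial_z\Omega_D&=r^2\Gamma_{12}\sigma_a,\qquad
\partial_z\Omega_R=-\Gamma_{12}\sigma_b.
\end{align}
\end{subequations}
The Rabi frequencies are normalized as in Ref.~\cite{Moretti08}, whose reading equations are the first and third lines with $\Omega_D=0$ and $\Omega_R$ constant.

Let $\Omega_0(t')$ be the Rabi frequency of the incident reading pulse, and define
\begin{equation}
\Omega_R=\Omega_0R,\quad \Omega_D=r\Omega_0D,\quad
t=\int_0^{t'}\frac{\Omega_0^2}{\Gamma_{12}}\,dt''.
\end{equation}
Then $R^2$ and $D^2$ are photon fluxes in units of the incident flux. Except in Sec.~\ref{front}, we assume that $\Omega_0\ll\Gamma_{12}$ and that the fields vary slowly on the scale $1/\Gamma_{12}$. Adiabatic elimination of $\sigma_a$, $\sigma_b$, and $\rho_2$ gives
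\begin{subequations}
\label{red}
\begin{align}
\partial_zD&=rP_a,\qquad \partial_zR=-P_b,\\
\partial_t\rho_a&=2rDP_a+\beta_aA,\\
\partial_t\rho_b&=-2RP_b+\beta_bA,\\
\partial_tc&=rDP_b-RP_a-\tilde\gamma c,
\end{align}
\end{subequations}
where $\tilde\gamma=\gamma\Gamma_{12}/\Omega_0^2$ and
\begin{gather}
P_a=cR-r\rho_aD,\qquad P_b=\rho_bR-rcD,\nonumber\\
A=2(\rho_bR^2-2rcDR+r^2\rho_aD^2).
\end{gather}
At the entrance, $R=1$ and $D=0$. For $\gamma=0$ the shape of the reading pulse has dropped out, so one solution describes all shapes.

The ground-state density matrix stays positive semidefinite with trace at most one, so the absorption rate $A$ is nonnegative. The total flux $J=D^2+R^2$ obeys
\begin{equation}
\partial_zJ=-A\le0.
\label{flux}
\end{equation}
All variables are therefore bounded, and the solution exists for all $z$ and $t$.

We will use the following positivity rule three times. Suppose that, on a rectangle with a corner at $z=t=0$,
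\begin{equation}
\partial_tf\ge A_1f+B_1g,\qquad \partial_zg\ge A_2g+B_2f.
\label{rule}
\end{equation}
Suppose also that the $A_i$ are bounded above, the $B_i$ are bounded and nonnegative, $f(z,0)\ge0$, and $g(0,t)\ge0$. Then $f,g\ge0$ on the rectangle. To see this, integrate each inequality with its integrating factor. The negative parts satisfy $f_-\le M\int_0^tg_-\,dt$ and $g_-\le M\int_0^zf_-\,dz$ for some constant $M$. Iterating gives $f_-\le(M^2zt)^n(n!)^{-2}\max f_-$, which tends to zero.

As a first application, Eqs.~\eqref{red} give
\begin{align}
\partial_tc&=-(R^2+r^2D^2+\tilde\gamma)c+r(\rho_a+\rho_b)DR,\nonumber\\
\partial_z(DR)&=-(r^2\rho_a+\rho_b)DR+rJc.
\end{align}
Hence $c\ge0$ and $DR\ge0$. Then $\partial_zR^2=-2\rho_bR^2+2rcDR\ge-2R^2$, so that
\begin{equation}
R\ge e^{-z},\qquad D\ge0.
\label{pos}
\end{equation}

\subsection{Signal}
\label{signal}

The incident photon flux is $2\Omega_0^2/(\Gamma_{12}\Sigma)$, and there are $2L/\Sigma$ atoms per unit area. The number $N_D$ of photons diffracted by $N$ atoms is thus
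\begin{equation}
\frac{N_D}{N}=\frac1L\int_0^\infty D^2(L,t)\,dt.
\end{equation}
A reading pulse of finite energy only truncates the integral, which preserves all the upper bounds below. Each diffracted photon moves one atom from $|b\rangle$ to $|a\rangle$, so the retrieval efficiency is
\begin{equation}
\eta=\frac{N_D}{Nb_0^2}.
\end{equation}

For a thin sample and constant $\Omega_0$, Eqs.~\eqref{red} give $D(L,t)=rLc_0e^{-(1+\tilde\gamma)t}$. The energy is then proportional to $c_0^2\Omega_0^2/(\Omega_0^2+\gamma\Gamma_{12})$. This is the saturation law of Ref.~\cite{Moretti08} for $\gamma\ll\Gamma_{12}$.

For arbitrary $L$ we start from an identity that follows directly from Eqs.~\eqref{red} and does not contain $\beta$:
\begin{equation}
r\,\partial_tc+R\,\partial_zD+r^2D\,\partial_zR=-r\tilde\gamma c.
\end{equation}
Let $\chi=\arctan(D/R)$, which lies in $[0,\pi/2)$ by Eq.~\eqref{pos}. Equation~\eqref{flux} gives $R\,\partial_zD-D\,\partial_zR=\partial_z(J\chi)+\chi A$. Twice the identity can therefore be written as
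\begin{multline}
2r\,\partial_tc+\partial_z\left[(1+r^2)DR+(1-r^2)J\chi\right]\\
=-(1-r^2)\chi A-2r\tilde\gamma c\le0.
\label{balance}
\end{multline}
This plays the part of an entropy inequality in the theory of shock waves \cite{Lax73}. The bracket equals $D^2\psi(\chi)$, where
\begin{equation}
\psi(\chi)=(1+r^2)\cot\chi+(1-r^2)\frac{\chi}{\sin^2\chi}.
\end{equation}
The function $\psi$ decreases on $(0,\pi/2]$, because $\psi'\sin^2\chi=-2r^2-2(1-r^2)\chi\cot\chi$.

We integrate Eq.~\eqref{balance} over $z$ and $t$. The bracket vanishes at $z=0$ and $c$ stays nonnegative, so
\begin{equation}
\int_0^\infty D^2\psi(\chi)\Big|_{z=L}dt\le2rL\bar c,
\label{sum}
\end{equation}
where $\bar c$ is the initial coherence averaged over the sample. Using $\psi\ge\psi(\pi/2)$ we obtain
\begin{equation}
\frac{N_D}{N}\le\frac{4r\,\bar c}{\pi(1-r^2)}\le\frac{2r}{\pi(1-r^2)}.
\label{universal}
\end{equation}
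This holds for any $L$, $\beta$, and $\gamma$. The stored state may even be mixed and nonuniform, as long as $c(z,0)\ge0$.

For the state \eqref{stored} and $\gamma=0$ we can do better, by showing that $\chi$ never exceeds $\chi_0$. Define
\begin{gather}
x=\frac{rD}{R},\qquad k=r^2+x^2,\qquad T=-\frac{\partial_tx}{R^2},\nonumber\\
u=c-x\rho_a,\qquad w=\rho_b-2xc+x^2\rho_a\ge0.
\end{gather}
Then $P_a=Ru$, $P_b=R(w+xu)$, and $A=2R^2w$. Equations~\eqref{red} give
\begin{subequations}
\label{xuw}
\begin{align}
\partial_zx&=ku+xw,\qquad \partial_z\ln R=-(w+xu),\\
\frac{\partial_tu}{R^2}&=-(1+x^2)u+(1-2\beta_a)xw+\rho_aT,\label{ueq}\\
\frac{\partial_tw}{R^2}&=2Tu-2\left[1-\beta_b+(1-\beta_a)x^2\right]w.
\end{align}
\end{subequations}
We insert these in $\partial_zT=-R^{-2}\partial_t(ku+xw)-2T\partial_z\ln R$. With $\beta_b-r^2\beta_a=\beta(1-r^2)$, the result is
\begin{align}
\partial_zT={}&k(1+x^2)u+\left[k+2(1-\beta)(1-r^2)\right]xw\nonumber\\
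&+(3w+2xu-k\rho_a)T.
\label{Teq}
\end{align}
The terms proportional to $xw$ in Eqs.~\eqref{ueq} and \eqref{Teq} are nonnegative, since $\beta\le1$ and $\beta_a<1/2$. The pair $(u,T)$ thus satisfies Eq.~\eqref{rule}.

At $z=0$ we have $T=0$. At $t=0$ we have $\partial_zx=a_0^2(y_0-x)(r^2+xy_0)$, so that $x<y_0$ and $u=a_0^2(y_0-x)>0$. The positivity rule now gives
\begin{equation}
u\ge0,\qquad T\ge0,\qquad x(z,t)\le x(z,0)<y_0.
\label{mono}
\end{equation}
The last inequality means $\chi<\chi_0$. Using $\psi\ge\psi(\chi_0)$ and $\bar c=a_0b_0$ in Eq.~\eqref{sum}, we find
\begin{equation}
\eta\le\eta_*\equiv\left[\frac{1+r^2}{2}+(1-r^2)\frac{\chi_0}{\sin2\chi_0}\right]^{-1}.
\label{ceiling}
\end{equation}
Since $2\chi_0>\sin2\chi_0$, we have $\eta_*<1$ at every nonzero contrast. The bound holds for all optical depths and all $0\le\beta\le1$.

\subsection{Reading front}
\label{front}

We now identify the origin of the loss. In this subsection and the next, $\beta=\gamma=0$. The atoms that remain in the $\Lambda$ system are then described by amplitudes $a$, $b$, and $(\Omega_0/\Gamma_{12})P$ for the three states. For constant $\Omega_0$ of any magnitude, Eqs.~\eqref{MB} become
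\begin{subequations}
\label{amp}
\begin{gather}
\partial_ta=rDP,\qquad \partial_zD=raP,\\
\partial_tb=-RP,\qquad \partial_zR=-bP,\\
\epsilon\,\partial_tP=bR-raD-P,
\end{gather}
\end{subequations}
with $\epsilon=\Omega_0^2/\Gamma_{12}^2$. Equations~\eqref{red} correspond to $\epsilon=0$.

We look for a travelling wave described by a single angle, as in self-induced transparency \cite{McCall69}. For any function $s$ of $\xi=t-b_*^2z$, the first four equations are solved by
\begin{gather}
a=a_*\cos rs,\qquad D=D_*\sin rs,\nonumber\\
b=b_*\sin s,\qquad R=\cos s,\qquad P=-b_*\frac{ds}{d\xi},
\label{ansatz}
\end{gather}
where $D_*=a_*/b_*$. The last equation requires
\begin{gather}
\epsilon\frac{d^2s}{d\xi^2}+\frac{ds}{d\xi}+p(s)=0,\label{pend}\\
p(s)=\tfrac12\left(\sin2s-rD_*^2\sin2rs\right).
\end{gather}

Behind the front, $s=0$ and only the reading beam is present. Ahead of it, $s$ must tend to an equilibrium $\varphi$ that represents the stored state. Thus $a_*=a_0/\cos r\varphi$, $b_*=b_0/\sin\varphi$, and $p(\varphi)=0$. These conditions give $y_0^2=r\tan\varphi\tan r\varphi$, that is,
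\begin{equation}
\tan\varphi\,\tan r\varphi=r\,\frac{I_W}{I_{W'}}.
\label{phi}
\end{equation}
This equation has exactly one root in $(0,\pi/2)$. It is convenient to define
\begin{equation}
\kappa=r^2D_*^2=\frac{r\sin2\varphi}{\sin2r\varphi}.
\end{equation}
The ratio $\sin2s/\sin2rs$ has a negative derivative on $(0,\pi/2)$, because $v\cot v$ decreases on $(0,\pi)$. It follows that $\kappa<1$, that $p>0$ on $(0,\varphi)$, and that the zeros of $p$ at $0$ and $\varphi$ are simple.

For $\epsilon=0$, Eq.~\eqref{pend} carries $s$ monotonically from $\varphi$ to $0$. For $\epsilon>0$ it describes a damped particle in an even potential, with maxima at $\pm\varphi$ and a single minimum between them. The trajectory that leaves $\varphi$ toward the minimum loses energy, so it is trapped and tends to $s=0$. The front therefore exists at every reading intensity, with the same end states. Its tail oscillates when $4\epsilon(1-\kappa)>1$.

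Ahead of the front the diffracted flux is constant. This flux, and the time the front takes to cross the sample, are
\begin{equation}
D_\infty^2=\frac{\sin\varphi\cos\varphi\tan r\varphi}{r},\qquad
t_*=b_*^2L=\frac{b_0^2L}{\sin^2\varphi}.
\label{plateau}
\end{equation}
The corresponding efficiency, $D_\infty^2t_*/(b_0^2L)$, is
\begin{equation}
\eta_\infty=\frac{\tan r\varphi}{r\tan\varphi}.
\label{etainf}
\end{equation}

\subsection{Signal at finite optical depth}
\label{finite}

The front does not satisfy the initial and boundary conditions of the readout. We now set $\epsilon=0$ and compare it with the actual solution. The idea of showing that a solution which starts as a step remains steeper than a travelling wave comes from reaction-diffusion theory \cite{KPP37}.

Let $y=b/a$ and $\delta=y-x$, so that $u=a^2\delta$, $w=a^2\delta^2$, and $P=aR\delta$. Equations~\eqref{amp} give
\begin{subequations}
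\label{xy}
\begin{align}
\partial_ty&=-R^2\delta(1+xy),&\partial_t\ln a&=R^2x\delta,\label{yt}\\
\partial_zx&=a^2\delta(r^2+xy),&\partial_z\ln R&=-a^2y\delta.\label{xz}
\end{align}
\end{subequations}
By Eq.~\eqref{mono}, $a\ge a_0$, $P\ge0$, and $0\le x\le y\le y_0$.

On the front, $x$ and $y$ take the values
\begin{equation}
x_f(s)=\frac{rD_*\sin rs}{\cos s},\qquad y_f(s)=\frac{\sin s}{D_*\cos rs}.
\end{equation}
Both rise from $0$ to $y_0$ with positive derivative as $s$ goes from $0$ to $\varphi$. Along the front we can thus write $y=Y(x)$ and $T=Q(x)$, where $Q=x_f'\,p/\cos^2s$. These functions are smooth on $[0,y_0]$, with $Y'>0$, $Q\ge0$, and $\Delta\equiv Y-x\ge0$. Since the front obeys Eq.~\eqref{yt},
\begin{equation}
Q/\Delta=(1+xY)/Y',
\label{QD}
\end{equation}
which is positive and bounded.

For the actual solution, define $V=y-Y(x)$ and $U=T-Q(x)$. Equations~\eqref{Teq}, \eqref{xy}, and \eqref{QD} give
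\begin{subequations}
\label{UV}
\begin{align}
\partial_tV&=R^2\left\{Y'U-[1+x(y+Y-x)]V\right\},\\
\partial_zU&=a^2\left\{(3\delta^2+2x\delta-k)U+\Phi(\delta)\right\},
\end{align}
\end{subequations}
where, at fixed $x$, $\Phi$ is the quadratic polynomial
\begin{align}
\Phi(\delta)={}&k(1+x^2)\delta+(2-r^2+x^2)x\delta^2\nonumber\\
&+(3\delta^2+2x\delta-k)Q-(k\delta+x\delta^2)Q'.
\end{align}
We have $\Phi(0)=-kQ$. We also have $\Phi(\Delta)=0$, because the front obeys Eq.~\eqref{Teq}. Using this to eliminate $Q'$, the coefficient of $\delta^2$ becomes
\begin{equation}
\Phi_2=\frac{(1-r^2)xk+(3r^2+x^2)Q+xkQ/\Delta}{k+x\Delta}\ge0.
\end{equation}
Since $\delta-\Delta=V$, the polynomial factors as $V(\Phi_2\delta+kQ/\Delta)$, and so
\begin{equation}
\Phi\ge\left(\Phi_2\Delta+kQ/\Delta\right)V.
\end{equation}
The pair $(V,U)$ therefore satisfies Eq.~\eqref{rule}. At $t=0$, $V=y_0-Y(x)\ge0$. At $z=0$, $U=0$. We conclude that, everywhere,
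\begin{equation}
y\ge Y(x),\qquad T\ge Q(x).
\label{steep}
\end{equation}

The upper bound on the energy follows from the first inequality. At fixed $z$, Eq.~\eqref{yt} gives $d\ln a=-x\,dy/(1+xy)$, with $y$ nonincreasing. The factor $x/(1+xy)$ increases with $x$, and $x\le Y^{-1}(y)$. Thus $\ln a$ grows by no more than it does across the whole front, which means $a\le a_*$. Integrating $\partial_ta^2=\partial_zD^2$, we obtain
\begin{equation}
\frac{N_D}{N}\le a_*^2-a_0^2=a_0^2\tan^2r\varphi=\eta_\infty b_0^2.
\label{upper}
\end{equation}

To proceed, we parametrize the actual solution by two angles in $[0,\varphi]$, defined by $x=x_f(s)$ and $y=y_f(\vartheta)$:
\begin{align}
D&=\mu D_*\sin rs,& R&=\mu\cos s,\nonumber\\
a&=\lambda a_*\cos r\vartheta,& b&=\lambda b_*\sin\vartheta.
\end{align}
At fixed $t$, Eq.~\eqref{xz} gives $d\ln R=-y\,dx/(r^2+xy)$, with $x$ nondecreasing. The factor $y/(r^2+xy)$ increases with $y$, and $y\ge Y(x)$. Hence $R$ is at most its value on the front at the same $x$, which means $\mu\le1$. Together with $T\ge Q$, this gives
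\begin{equation}
D\le D_\infty,\qquad -\partial_ts\ge\mu^2p(s).
\label{speed}
\end{equation}
Since $\mu\ge e^{-z}$ and $s(z,0)<\varphi$, the angle $s$ tends to zero as $t\rightarrow\infty$. By Eq.~\eqref{yt}, $y$ and $\vartheta$ then tend to zero as well.

For the lower bound we need one more balance equation. Let
\begin{equation}
K(s)=\sin s\cos s+r^{-1}\sin rs\cos rs.
\end{equation}
Differentiation verifies the identities
\begin{align}
\frac{d[\lambda^2K(\vartheta)]}{2\lambda}&=\frac{\sin r\vartheta}{r}\,d(\lambda\cos r\vartheta)+\cos\vartheta\,d(\lambda\sin\vartheta),\nonumber\\
\frac{d[\mu^2K(s)]}{2\mu}&=\frac{\cos rs}{r}\,d(\mu\sin rs)+\sin s\,d(\mu\cos s).
\end{align}
Inserting Eqs.~\eqref{amp}, we find
\begin{multline}
b_*^2\,\partial_t[\lambda^2K(\vartheta)]+\partial_z[\mu^2K(s)]\\
=2b_*\lambda\mu P\left[\cos r(\vartheta-s)-\cos(\vartheta-s)\right]\ge0.
\end{multline}
Initially $\lambda=1$ and $\vartheta=\varphi$. At the entrance $s=0$, and at long times $\vartheta\rightarrow0$ with $\lambda$ bounded. Integration over $z$ and $t$ therefore yields
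\begin{equation}
t_*K(\varphi)\le\int_0^\infty\mu^2K(s)\Big|_{z=L}dt.
\label{Kint}
\end{equation}

To relate this integral to the energy, we write
\begin{gather}
(1-\kappa)K(s)=2p(s)+\frac{1+\kappa}{2r}\,j(s)\sin^2rs,\nonumber\\
j(s)=\frac{\sin2rs-r\sin2s}{\sin^2rs}.
\end{gather}
The function $j$ increases, since
\begin{equation}
j'(s)=\frac{4r\cos^2s\,\cos rs}{\sin^3rs}\,(r\tan s-\tan rs)>0.
\end{equation}
Replacing $j(s)$ by $j(\varphi)$ and using $p(\varphi)=0$, we get
\begin{equation}
\mu^2K(s)\le\frac{2\mu^2p(s)}{1-\kappa}+K(\varphi)\frac{D^2}{D_\infty^2}.
\end{equation}
By Eq.~\eqref{speed}, $\int_0^\infty\mu^2p\,dt\le\varphi$. Also, $K(\varphi)=(1+\kappa)\sin(2r\varphi)/2r$. Equation~\eqref{Kint} then becomes
\begin{equation}
\int_0^\infty\frac{D^2(L,t)}{D_\infty^2}\,dt\ge t_*-\frac{4r\varphi}{(1-\kappa^2)\sin2r\varphi}.
\label{lower}
\end{equation}

Let $d_R=2b_0^2L$ be the optical depth that the atoms stored in $|b\rangle$ present to the reading beam. Combining Eqs.~\eqref{upper} and \eqref{lower}, a complete readout at any optical depth satisfies
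\begin{subequations}
\label{main}
\begin{gather}
\eta_\infty\left(1-\frac{d_0}{d_R}\right)\le\eta\le\eta_\infty,\\
d_0=\frac{8r\varphi\sin^2\varphi}{(1-\kappa^2)\sin2r\varphi}.
\end{gather}
\end{subequations}
Thus $\eta_\infty$ is both the least upper bound of the efficiency and its limit at large optical depth.

The same estimates determine the pulse shape. Let $t_1$ be the time at which $s(L,t)$ falls to $\varphi/2$, or zero if it starts lower. Integrating $\partial_tb^2=\partial_zR^2$ gives $\int_0^{t_1}(1-R^2)\,dt\le t_*\sin^2\varphi$ at $z=L$. Since $\mu\le1$, we also have $1-R^2\ge\sin^2\varphi-\mu^2(\sin^2\varphi-\sin^2s)$. Equation~\eqref{speed} then implies
\begin{align}
(t_1-t_*)\sin^2\varphi&\le\int_{\varphi/2}^{\varphi}\frac{\sin^2\varphi-\sin^2s}{p(s)}\,ds,\nonumber\\
\int_{t_1}^\infty D^2(L,t)\,dt&\le D_*^2\int_0^{\varphi/2}\frac{\sin^2rs}{p(s)}\,ds.
\end{align}
Both right-hand sides are finite and independent of $L$, because the zeros of $p$ are simple. Since $D\le D_\infty$, the energy emitted after $t_*$ is bounded independently of $L$. Together with Eq.~\eqref{lower}, this gives
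\begin{equation}
\int_0^\infty\left|D^2(L,t)-D_\infty^2\,\Theta(t_*-t)\right|dt\le C,
\label{rect}
\end{equation}
where $\Theta$ is the step function and $C$ depends only on $r$ and $\varphi$. The retrieved pulse is the rectangle specified by Eq.~\eqref{plateau}, up to a fraction of order $1/L$ of its energy.

\subsection{Weak diffracted transition}
\label{weak}

For small $r$ the whole pulse can be found for any $\beta$ and $\gamma$. At fixed $L$ and $t$, $D$ is of order $r$. Up to relative corrections of order $r^2$, Eqs.~\eqref{red} reduce to
\begin{align}
\partial_zR&=-\rho_bR,&\partial_t\rho_b&=-R^2\rho_b/m,\nonumber\\
\partial_zD&=rcR,&\partial_tc&=-(R^2+\tilde\gamma)c,
\end{align}
with $m=1/[2(1-\beta)]$. The first line is the problem solved by Frantz and Nodvik \cite{Frantz63}. Its solution is
\begin{align}
R^2&=\left[1+(e^{2b_0^2z}-1)e^{-t/m}\right]^{-1},\nonumber\\
\rho_b&=b_0^2\left[1-(1-e^{-t/m})R^2\right].
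\end{align}
The second line gives $c=c_0e^{-\gamma t'}(\rho_b/b_0^2)^m$ and, at fixed $t$, $dD=-r(c/\rho_b)\,dR$. Therefore
\begin{equation}
D(L,t)=\frac{rc_0e^{-\gamma t'}}{b_0^2}\int_{R(L,t)}^1\!\left[1-(1-e^{-t/m})v^2\right]^{m-1}dv.
\label{born}
\end{equation}
The closed system is the limit $m\rightarrow\infty$, in which the integrand becomes $e^{-tv^2}$.

For $d_R\ll1$, Eq.~\eqref{born} reduces to the thin-sample exponential of Sec.~\ref{signal}. For $d_R\gg1$, $\gamma=0$, and $\beta<1$, it has a plateau that lasts until $t\simeq md_R$, and
\begin{equation}
\frac{N_D}{N}\rightarrow 2m\,r^2a_0^2\left[\int_0^1(1-v^2)^{m-1}dv\right]^2.
\label{bornE}
\end{equation}
The coefficient of $r^2a_0^2$ is $\pi^2/4$ for $\beta=0$, in agreement with Eq.~\eqref{upper} as $r\rightarrow0$ at fixed $y_0$. It equals $2$ for $\beta=1/2$ and tends to $\pi/2$ as $\beta\rightarrow1$.

\section{Results and discussions}

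The loss has a simple interpretation. In the lossless dark-state theory \cite{Grigoryan01,Grigoryan08}, a given value of $\chi$ travels with a speed proportional to $(\cos^2\chi+r^2\sin^2\chi)^2$. For $r<1$ the trailing part of the pulse, where $\chi=0$, is the fastest. It overtakes the rest and forms a front whose width does not grow with the sample. Every atom is swept by this front in the same finite time, so a longer sample does not make its evolution more adiabatic.

Equation~\eqref{etainf} gives the resulting loss to spontaneous emission. The decay rate and the reading intensity set the profile of the front through $\epsilon$, but neither appears in $\eta_\infty$.

For a weak grating, $\varphi\simeq\chi_0$, and both $\eta_*$ and $\eta_\infty$ have the expansion
\begin{equation}
1-\frac{1-r^2}{3}\,\frac{I_W}{I_{W'}}+O\!\left(\frac{I_W^2}{I_{W'}^2}\right).
\end{equation}
The unit efficiency of the linear theory \cite{Gorshkov07} is recovered only at vanishing contrast. The agreement also shows that the coefficient of $I_W/I_{W'}$ cannot be improved in a bound valid for all $\beta$.

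Table~\ref{tab} evaluates the formulas for $r^2=1/15$. The ratios $10/3$ and $7$ are nominal writing ratios used in Ref.~\cite{Moretti08}. At the ratio $7$, less than 45\% of the stored excitations can be retrieved, whatever $\beta$ and the optical depth. For an open system the limit is 29\%, and at least nine tenths of this value is reached once $d_R>43$. Equation~\eqref{universal} further limits the output to $0.18$ photons per atom for every contrast and dephasing rate.

\begin{table}[htb]
\caption{Bound $\eta_*$ for any $\beta$, and the front angle $\varphi$, sharp limit $\eta_\infty$, and depth scale $d_0$ for $\beta=0$, at $r^2=1/15$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$I_W/I_{W'}$&$\eta_*$&$\varphi$&$\eta_\infty$&$d_0$\\
\hline
1&0.790&0.855&0.756&3.7\\
10/3&0.582&1.211&0.471&4.1\\
7&0.446&1.369&0.292&4.3\\
15&0.325&1.468&0.159&4.4
\end{tabular}
\end{ruledtabular}
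\end{table}

The predicted signatures differ clearly from those of a thin sample. There, the peak power grows as $L^2$ and the duration does not depend on $L$. In a thick open sample read at constant power, the peak is limited to a fraction $\eta_\infty\sin^2\varphi$ of the reading power, while the duration $\Gamma_{12}t_*/\Omega_0^2$ grows as $L$. The experiment of Ref.~\cite{Moretti08} had an optical depth of about 3 and did not reach this regime, so we make no comparison with its data. All the bounds require $r<1$. This suggests that a strong grating should be read on the weaker transition, so that the signal is emitted on the stronger one.

The results have the following limits. The bounds are exact consequences of Eqs.~\eqref{red}, and so rest on the elimination of the excited state. For $\Omega_0\gtrsim\Gamma_{12}$ we have shown that the front exists and has the efficiency \eqref{etainf}, but not that the readout approaches it. Equations~\eqref{ceiling}, \eqref{main}, and \eqref{rect} neglect ground-state dephasing, whereas Eqs.~\eqref{universal} and \eqref{born} include it. For $\beta>0$ we have the limiting energy only to leading order in $r$, through Eq.~\eqref{bornE}. Finally, the model omits transverse beam profiles, reabsorption of scattered light, and the coupling of the fields to other Zeeman sublevels.

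\section{Summary}

We have extended the theory of saturated Bragg diffraction from a stored grating to arbitrary optical depth. When the diffracted field uses the weaker transition and the excited state can be eliminated, the retrieval efficiency stays below the bound \eqref{ceiling}, however thick the sample and whatever the shape of the reading pulse. For an open $\Lambda$ system the sharp limit is $\tan(r\varphi)/(r\tan\varphi)$, with $\varphi$ fixed by the writing intensities through Eq.~\eqref{phi}. The efficiency approaches this value with an error at most inversely proportional to the optical depth, and the retrieved pulse becomes rectangular. The sharp limit for a closed system at finite $r$ remains to be found.

\end{document}
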